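\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\av}{\operatorname{av}}

\begin{document}
\title[Global dispersive flow]{Global well-posedness of a third-order
dispersive flow for closed curves into compact almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
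We show that a third-order dispersive flow of vortex filament type, for closed
curves in a compact K\"ahler or almost Hermitian manifold, is globally
well-posed in $H^s$ for every $s\geqslant2$. No condition is imposed on the
curvature, on the coefficient of the cubic term, or on the size of the data.
Global existence was previously known for locally Hermitian symmetric targets.
The main step is a space-time $L^5$ bound for the tangent vector in terms of its
conserved $L^2$ norm. An example shows that compactness of the target cannot be
weakened to completeness.
\end{abstract}
\maketitle

\section{Introduction}
Let $(N,J,g)$ be an almost Hermitian manifold with Levi-Civita connection
$\nabla$ and curvature tensor $R$, and let $\TT=\RR/\ZZ$. This paper concerns the
long-time solvability of
\begin{alignat}{2}
u_t&=a\,\nabla_x^2u_x+J_u\nabla_xu_x+b\,g_u(u_x,u_x)u_x
&\quad&\text{in }\RR\times\TT,\label{pde}\\
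u(0,x)&=u_0(x)&&\text{in }\TT.\label{data}
\end{alignat}
Here $u$ takes values in $N$, $\nabla_x$ is the covariant derivative along $u$,
and $a,b$ are real constants. Onodera \cite{O1} introduced \eqref{pde} for
K\"ahler targets. On the round two-sphere it contains two models of a vortex
filament: the equation of Da Rios ($a=b=0$) and its correction for axial flow by
Fukumoto and Miyazaki \cite{FM} ($b=a/2$).

We first recall what is known for $a=b=0$, where \eqref{pde} is the Schr\"odinger
map equation. Koiso \cite{Koiso} obtained global solutions for locally Hermitian
symmetric targets, that is, when $\nabla J=0$ and $\nabla R=0$. Ding \cite{Ding}
conjectured that global existence holds for every compact K\"ahler target.
Rodnianski, Rubinstein and Staffilani \cite{RRS} proved this for closed curves in
Riemann surfaces, and Wang and Zhou \cite{WZ} proved it in general.

Less is known for $a\neq0$. Nishiyama and Tani \cite{NT} solved the
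Fukumoto--Miyazaki model globally. In \cite{O1} local existence and uniqueness
were proved in $H^{m+1}$, for integers $m\geqslant2$, on K\"ahler manifolds.
Global existence was proved there for compact surfaces of constant curvature $K$
with $b=aK/2$. Chihara and Onodera \cite{CO} obtained local solutions on compact
almost Hermitian manifolds for $m\geqslant4$. The strongest global result that we
know of is due to Onodera \cite{O2}. It covers all $b$ and $m\geqslant2$ on
compact locally Hermitian symmetric spaces. Sun and Wang \cite{SW} have a global
result for a flow with a different cubic term, also on locally Hermitian
symmetric spaces.

Our aim is to remove both conditions $\nabla R=0$ and $\nabla J=0$, and so to
prove the third-order analogue of Ding's conjecture. We use the following spaces.

\begin{definition}
For compact $N$, fix an isometric embedding $N\subset\RR^d$. For $s\geqslant1$,
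let $H^s(\TT;N)$ be the set of $N$-valued elements of $H^s(\TT;\RR^d)$. A map
$u\in L^\infty(I;H^2(\TT;N))$ is a \emph{solution} on an interval $I$ if it
satisfies the extrinsic form \eqref{ext1} of \eqref{pde} in the sense of
distributions. Then $u_t\in L^\infty(I;H^{-1})$, so $u\in C(I;H^1)$ and
\eqref{data} makes sense.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(N,J,g)$ be a compact almost Hermitian manifold, and let $a\neq0$, $b\in\RR$
and $s\in[2,\infty)$. For every $u_0\in H^s(\TT;N)$, the problem
\eqref{pde}--\eqref{data} has a solution $u\in C(\RR;H^s(\TT;N))$. It is unique in
$L^\infty(I;H^2(\TT;N))$ for every bounded interval $I\ni0$. The map
$u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$ for every $T>0$. If
$\|u_{0x}\|_{L^2}\leqslant M$, then for all $t\in\RR$
\begin{equation}\label{bounds}
\|u(t)\|_{H^2}\leqslant Ce^{C|t|}\bigl(1+\|u_0\|_{H^2}\bigr),\qquad
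\|u_x\|_{L^5([t,t+1]\times\TT)}\leqslant C,
\end{equation}
where $C$ depends only on $a$, $b$, $N$ and $M$.
\end{theorem}

As a local statement, Theorem~\ref{thm:main} lowers the required regularity from
$H^3$ to $H^2$ on K\"ahler manifolds, and from $H^5$ to $H^2$ on almost Hermitian
ones. The local theorem of \cite{O1} also allows noncompact targets. Our second
result shows that the global theorem fails in that generality.

\begin{theorem}\label{thm:blow}
There are a complete K\"ahler manifold $N$ of complex dimension two and a smooth
closed curve $u_0$ in $N$ with the following property. For all $a,b\in\RR$, the
solution of \eqref{pde}--\eqref{data} is smooth for $|t|<\pi/2$, and
$\|\nabla_xu_x(t)\|_{L^2}\to\infty$ as $|t|\to\pi/2$.
\end{theorem}

We do not treat $a=0\neq b$, where the equation is of second order and
$L^2$-critical for $u_x$. Nor do we claim that the exponent $s=2$ or the
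exponential rate in \eqref{bounds} is optimal.

We now describe the method. Put $q=u_x$. When $\nabla R\neq0$, the energy used in
\cite{O2} is not conserved, and its derivative contains a term of size
$\int|q|^3|\nabla_xq|^2dx$. There is no local smoothing on $\TT$ to control this
term, and the Sobolev embedding gives only a superlinear differential inequality.
We bound the term by space-time $L^5$ norms of $q$ and $\nabla_xq$. These must be
estimated without any loss of derivatives, in terms of the $L^2$ norms of the same
quantities.

To do this we project the part of $u$ of frequency $\mu$ onto the tangent spaces
along a smoothed curve. The projection solves a covariant Airy equation with a
cubic error. We study it on time intervals of length at most $1/\mu$, following
the idea of frequency-dependent time intervals in \cite{BGT,KT} and, for the
periodic mKdV equation, in \cite{Molinet}. As in \cite{CSU,RRS}, a parallel frame
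removes the connection up to its holonomy. The holonomy is a matrix depending on
time, and we keep it in the linear operator.

We therefore need a Strichartz estimate without loss that allows time-dependent
matrix coefficients (Proposition~\ref{prop:str}). For the scalar Schr\"odinger
equation on $\TT$, the lossless $L^p$ estimate for $p<6$ was conjectured by
Bourgain \cite{Bourgain} and was recently proved by Deng, Fan, Guo, Guo and Luo
\cite{DFGGL}. We give a direct proof of the version we need. Two of its
ingredients come from Cushman, Demeter and Wu \cite{CDW}: arcs are measured by
their content rather than their length, and bounds for projections onto disjoint
cones are interpolated. The proof also draws on C\'ordoba--Fefferman
biorthogonality and on the high-low method \cite{GMW}. The corrections by $J/3$
that handle $\nabla J\neq0$ are forms of the gauge transform of \cite{CO}.

Section~\ref{sec:pre} contains the geometric preliminaries, and
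Section~\ref{sec:str} the linear estimate. The $L^5$ bound is proved in
Section~\ref{sec:st} and the energy estimates in Section~\ref{sec:en}.
Sections~\ref{sec:proof} and \ref{sec:blow} prove Theorems~\ref{thm:main} and
\ref{thm:blow}.

\section{Geometric Preliminaries}\label{sec:pre}
Up to the end of Section~\ref{sec:proof}, $N$ is compact. We rescale time so that
$a=1$, which replaces $J,b$ by $J/a,b/a$. In all the estimates we use only that $J$
is a smooth skew-symmetric tensor field. The substitution $(t,x)\mapsto(-t,-x)$
only changes the sign of $J$, so it suffices to prove estimates for
$t\geqslant0$.

We write $\la\cdot,\cdot\ra$ for the metric and $\|\cdot\|_r$ for the norm of
$L^r(\TT)$, and $A\lesssim B$ means $A\leqslant CB$. Put
\[
q=q_0=u_x,\qquad q_j=\nabla_x^jq,\qquad J'=\nabla_qJ .
\]
For a smooth solution,
\begin{equation}\label{comm}
\nabla_tq_m=\nabla_x^{m+1}u_t+\sum_{j=0}^{m-1}\nabla_x^j\bigl[R(u_t,q)q_{m-1-j}\bigr].
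\end{equation}
In particular $\frac{d}{dt}\|q\|_2^2=-2\int\la q_1,u_t\ra\,dx=0$, so $\|q\|_2$ is
conserved.

For $y\in N$, let $P(y)$ be the orthogonal projection of $\RR^d$ onto $T_yN$, and
let $P^\perp=1-P$. We regard $J=PJP$ as a skew-symmetric matrix. We extend $P$ and
$J$ smoothly to $\RR^d$, with compact support, so that they are constant on the
fibres of the nearest point projection $\pi$ in a tubular neighbourhood
$\mathcal U$ of $N$. The second fundamental form $\II(y)(X,Y)=(dP(PX))PY$ is
symmetric and takes normal values.

Along $u$ we have $PP_x=P_xP^\perp$. A tangent field $V$ satisfies
$V_x=\nabla_xV+P_xV$, where $P_xV$ is normal. A normal field $n$ satisfies
$Pn_x=-P_xn$ and $Pn_{xx}=-P_{xx}n-2P_xn_x$. Hence
\begin{equation}\label{tang}
\begin{split}
PV_{xx}&=\nabla_x^2V-P_x^2V,\\
PV_{xxx}&=\nabla_x^3V-3P_x^2\nabla_xV+O\bigl((|q|^2+|q_x|)|q||V|\bigr).
\end{split}
\end{equation}

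\begin{lemma}\label{lem:ext}
Put $W=\II(u)(q,q)$. Equation \eqref{pde} is equivalent to each of
\begin{align}
u_t&=u_{xxx}-3\,\II(u)(q,q_x)+J(u)q_x+H(u,q),\label{ext1}\\
u_t&=u_{xxx}-\tfrac32W_x+(J(u)q)_x+\mathcal C(u,q).\label{ext2}
\end{align}
Here $H$ and $\mathcal C$ are polynomials in $q$ of degree at most three, with
coefficients smooth in $u$. For $q\in T_yN$, the matrix $P\,\p_qH(y,q)\,P$ is
symmetric.
\end{lemma}

\begin{proof}
We have $q_1=q_x-W$, $q_2=q_{xx}-W_x-\II(q,q_x)$ and
$W_x=2\,\II(q,q_x)+d\II(q)(q,q)$. This gives \eqref{ext1} with
$H=-d\II(q)(q,q)+b|q|^2q$, and then \eqref{ext2}. Since $PW_x=-P_xW$, for tangent
$X$ we get
\[
\la H,X\ra=\la\II(q,q),\II(q,X)\ra+b|q|^2\la q,X\ra .
\]
Thus $PH$ is the gradient of $\frac14(|\II(q,q)|^2+b|q|^4)$ on $T_yN$, and its
derivative is a Hessian.
\end{proof}

For a smooth map $v(t,x)$ into $\mathcal U$, define
\begin{equation}\label{conn}
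D_t=\p_t+[P(v),P(v)_t],\qquad D_x=\p_x+[P(v),P(v)_x]+\tfrac13J(v).
\end{equation}
The coefficients are skew-symmetric. On functions with values in the range of
$P(v)$, these operators act as $P(v)\p_t$ and $P(v)\p_x+\frac13J(v)$.

\begin{lemma}\label{lem:curv}
We have $[D_t,D_x]=[D_x,X]+Y$, where $X$ is skew-symmetric and
\[
|X|\lesssim(1+|v_x|)|v_{xx}|,\qquad
|Y|\lesssim(1+|v_x|)^2|v_{xx}|+(1+|v_x|)|v_t-v_{xxx}|.
\]
\end{lemma}

\begin{proof}
Let $\Omega_2$ be the curvature form of $d+[P,dP]$ on $\mathcal U$, and let
$\Omega_1=\frac13(dJ+[[P,dP],J])$. Then
$[D_t,D_x]=\Omega_2(v)(v_t,v_x)+\Omega_1(v)v_t$. Take
$X=\Omega_2(v)(v_{xx},v_x)+\Omega_1(v)v_{xx}$, and use
$\Omega_2(v_{xx},v_{xx})=0$ when differentiating $X$.
\end{proof}

Finally we fix a Littlewood--Paley decomposition. The letters $\mu,\nu$ denote
numbers in $\{1,2,4,\dots\}$. Take an even $\varphi\in C_0^\infty((-2,2))$ equal
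to $1$ on $[-1,1]$, and let $S_\mu=\varphi(-i\p_x/\mu)$. Put $\Delta_1=S_1$ and
$\Delta_\mu=S_\mu-S_{\mu/2}$ for $\mu\geqslant2$. For $\mu\geqslant8$ put
$\tD_\mu=S_{4\mu}-S_{\mu/8}$. We use Bernstein's inequalities and the standard
estimates
\begin{equation}\label{LP}
\|f\|_5^2\lesssim\sum_\mu\|\Delta_\mu f\|_5^2,\qquad
\sum_\mu\|\Delta_\mu f\|_r^2\lesssim\|f\|_r^2\quad(1<r\leqslant2).
\end{equation}
We also use the composition estimate: for $\sigma>0$, $2\leqslant r<\infty$,
smooth $\Phi$, and $u$ with values in a fixed compact set,
\begin{equation}\label{moser}
\|\Phi(u)\|_{B^\sigma_{r,2}}\lesssim1+\|u\|_{B^\sigma_{r,2}},\qquad
\text{where }\ \|f\|_{B^\sigma_{r,2}}^2=\sum_\mu\mu^{2\sigma}\|\Delta_\mu f\|_r^2 .
\end{equation}
See \cite[Chapter 2]{BCD}; the periodic versions are proved in the same way.

\section{A Strichartz Estimate without Loss}\label{sec:str}
\begin{proposition}\label{prop:str}
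Let $4<p<6$, and let $I_*$ be a bounded open interval. Let
$\phi\in C^2(\overline{I_*})$ be real with $|\phi''|\geqslant1/2$. Let $B(t,\xi)$
be a continuous family of Hermitian $d\times d$ matrices on
$\RR\times\overline{I_*}$ with $|B(t,\xi)-B(t,\xi')|\leqslant\beta|\xi-\xi'|$.
Suppose that $c_\xi:\RR\to\CC^d$ solves
\begin{equation}\label{ode}
c_\xi'=i\bigl(\phi(\xi)+B(t,\xi)\bigr)c_\xi,\qquad\xi\in I_*\cap2\pi\ZZ .
\end{equation}
Then, with $C$ depending only on $p,\beta,d$,
\[
\Bigl\|\sum_\xi c_\xi(t)e^{i\xi x}\Bigr\|_{L^p([0,1]\times\TT)}
\leqslant C\Bigl(\sum_\xi|c_\xi(0)|^2\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
Each $|c_\xi|$ is constant. Replacing $t$ by $1-t$ if necessary, we assume
$\phi''\geqslant1/2$. In this proof, norms are taken over $\RR\times\TT$ unless
indicated otherwise, and $(\tau,\eta)$ are the variables dual to $(t,x)$. Put
$r=p/2$. Since $r<3$, we can fix $0<\theta<1/3$ and $r<r_1<\infty$ with
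\[
1/r=(1-\theta)/2+\theta/r_1 .
\]
We shall use the following fact. If $\Pi$ is the Fourier projection in $t$ onto a
half-line at distance $\rho$ from a point $\tau_0$, then for $1<s<\infty$
\begin{equation}\label{half}
\|\Pi h\|_{L^s(\RR)}\lesssim
\min\bigl\{\|h\|_{L^s(\RR)},\ \rho^{-1}\|h'-i\tau_0h\|_{L^s(\RR)}\bigr\}.
\end{equation}
It holds because a multiplier of bounded variation is bounded on $L^s(\RR)$.

Fix $\chi\in C_0^\infty(\RR)$ equal to $1$ on $[0,1]$. For an interval $I$ put
\[
F_I=\chi(t)\sum_{\xi\in I}c_\xi(t)e^{i\xi x},\qquad m(I)=\sum_{\xi\in I}|c_\xi|^2 .
\]
Let $K<\infty$ be the least constant such that
$\|F_{I_*}\|_p\leqslant Km(I_*)^{1/2}$ for all solutions of \eqref{ode}. Then
$\|F_I\|_p\leqslant Km(I)^{1/2}$ for every $I$. We must bound $K$. Let
$m(I_*)\leqslant1$, and let $L$ be a large integer to be chosen later.

\smallskip\noindent\textit{Step 1: subdivision.}
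Put $\delta=2^{-L-4}$. The frequencies with $|c_\xi|^2>\delta$ contribute at most
$C\delta^{-1/2}$ to $\|F_{I_*}\|_p$. We discard them until Step~4. Every open
interval $I\subset I_*$ can then be cut, at a point outside $2\pi\ZZ$, into two
open intervals of mass at most $m(I)/2+\delta$.

Cut $I_*$ in this way at $\xi_0$ into $I_-<I_+$, and continue cutting. Let
$\mathcal D_k^\pm$ be the $2^k$ descendants of $I_\pm$ of generation $k$. Then
\[
m(I_\pm)\leqslant0.6,\qquad m(I)\leqslant2^{-k}\quad
(I\in\mathcal D_k^\pm,\ 0\leqslant k\leqslant L).
\]
Let $U(t)$ be a unitary solution of $U'=i(\phi(\xi_0)+B(t,\xi_0))U$. Replace
$c_\xi$ by $e^{-it\phi'(\xi_0)(\xi-\xi_0)}U^{-1}c_\xi$. This only translates every
$|F_I|$ by $t\phi'(\xi_0)$ in $x$, and it preserves the hypotheses on $\phi$ and
$B$. We may therefore assume
\[
\phi(\xi_0)=\phi'(\xi_0)=0,\qquad B(t,\xi_0)=0 .
\]
In particular, $\phi$ decreases on $I_-$ and increases on $I_+$.

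\smallskip\noindent\textit{Step 2: square functions.}
We claim that $\Sigma_k^\pm=\sum_{I\in\mathcal D_k^\pm}|F_I|^2$ satisfies
\begin{equation}\label{sq}
\|\Sigma_k^\pm\|_r\lesssim1+2^{-k(1-\theta)/2}K^2,\qquad0\leqslant k\leqslant L.
\end{equation}
Let $\Pi_I$ be the Fourier projection onto the cone
$\{\eta\neq0,\ \tau/\eta\in\phi'(I)\}$. It is a sum of products of a bounded
number of Riesz projections, conjugated by shears $(t,x)\mapsto(t,x+ct)$. So it is
bounded on $L^r$ and $L^{r_1}$, uniformly in $I$.

The cones of one generation are disjoint. Hence the operator
$(h_I)\mapsto\sum\Pi_Ih_I$ is bounded from $\ell^2(L^2)$ to $L^2$, and from
$\ell^1(L^{r_1})$ to $L^{r_1}$. Interpolation gives
\[
\Bigl\|\sum_I\Pi_I|F_I|^2\Bigr\|_r\lesssim2^{k(1+\theta)/2}\max_I\|F_I\|_p^2
\leqslant2^{-k(1-\theta)/2}K^2 .
\]
It remains to show that $\|(1-\Pi_I)|F_I|^2\|_r\lesssim m(I)$.

The diagonal terms of $|F_I|^2$ add up to $\chi^2m(I)$. For $\xi\neq\xi'$ in $I$,
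put $h=\chi^2\la c_\xi,c_{\xi'}\ra$, $\eta=\xi-\xi'$ and
$\tau_0=\phi(\xi)-\phi(\xi')$. Since $B$ is Hermitian and Lipschitz,
$\|h'-i\tau_0h\|_{L^r(\RR)}\lesssim|\eta||c_\xi||c_{\xi'}|$. Now $\tau_0/\eta$ is
the mean of $\phi'$ between $\xi'$ and $\xi$. So each endpoint $\xi_*$ of $I$
satisfies
\[
|\tau_0-\eta\phi'(\xi_*)|\geqslant\tfrac14|\eta|\bigl(|\xi-\xi_*|+|\xi'-\xi_*|\bigr).
\]
By \eqref{half} and Hilbert's double series inequality, the off-diagonal terms
contribute at most
\[
C\sum_{\xi_*\in\p I}\ \sum_{\xi,\xi'\in I}
\frac{|c_\xi||c_{\xi'}|}{1+|\xi-\xi_*|+|\xi'-\xi_*|}\lesssim m(I).
\]
This proves \eqref{sq}.

\smallskip\noindent\textit{Step 3: the product of the two halves.}
For $I\in\mathcal D_k^\pm$, let $F_I^\flat$ be the Fourier projection of $F_I$
onto $\{\tau\in\phi(I)\}$. For $\xi\in I$ and $\xi_*\in\p I$ we have
\begin{gather*}
\|(\p_t-i\phi(\xi))(\chi c_\xi)\|_{L^p(\RR)}\lesssim(1+|\xi-\xi_0|)|c_\xi|,\\
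|\phi(\xi)-\phi(\xi_*)|\geqslant\tfrac14|\xi-\xi_*|\bigl(|\xi-\xi_0|+|\xi_*-\xi_0|\bigr).
\end{gather*}
We apply \eqref{half}, using its first bound when $|\xi-\xi_*|<1$. This gives
\begin{equation}\label{flat}
\|F_I-F_I^\flat\|_p\lesssim\sum_{\xi_*\in\p I}\sum_{\xi\in I}
\frac{|c_\xi|}{1+|\xi-\xi_*|}\lesssim1 .
\end{equation}

Start from the rectangle $I_+\times I_-$. Replace each rectangle by the two
obtained by cutting its \emph{longer} side as in Step~1 (either side if they are
equal), and do this $L$ times. We obtain $2^L$ rectangles $I\times I'$ that
partition the pairs of frequencies in $I_+\times I_-$. Each has
$I\in\mathcal D_k^+$ and $I'\in\mathcal D_{k'}^-$ with $k+k'=L$. By construction,
the parent of $I'$ has length at least $|I|$ if $k'\geqslant1$, and the parent of
$I$ has length at least $|I'|$ if $k\geqslant1$.

To each rectangle associate the box
\[
Q=(\phi(I)-\phi(I'))\times(I-I')
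\]
and the function $h_Q=F_I\otimes\overline{F_{I'}}$. The spectrum of
$F_I^\flat\otimes\overline{F_{I'}^\flat}$ lies in $\overline Q$. If $\Pi_Q$ is the
Fourier projection onto $Q$, then \eqref{flat} yields
\begin{equation}\label{boxerr}
\|h_Q-\Pi_Qh_Q\|_r\lesssim1+K .
\end{equation}

Fix $(k,k')$. We claim that a point $(\tau,\eta)$ lies in at most $12$ of the
corresponding boxes. Suppose it lies in the boxes of $I\times I'$ and
$\tilde I\times\tilde I'$, with $I<\tilde I$. If $I'<\tilde I'$, the $\tau$-sides
of the two boxes are disjoint. If $I'>\tilde I'$, their $\eta$-sides are disjoint.
So two such rectangles always have $I=\tilde I$ or $I'=\tilde I'$.

If $I=\tilde I$, then $\tilde I'$ meets $I-\eta$. For $k'\geqslant1$, the parents
of the possible $\tilde I'$ are disjoint and have length at least $|I|$. At most
three of them meet $I-\eta$, so there are at most six choices of $\tilde I'$. For
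$k'=0$ there is only one. The case $I'=\tilde I'$ is symmetric, and the claim
follows.

For fixed $(k,k')$, the operator $(h_Q)\mapsto\sum\Pi_Qh_Q$ is therefore bounded
from $L^2(\ell^2)$ to $L^2$. It maps $L^{r_1}(\ell^2)$ to $L^{r_1}$ with norm at
most $C2^{L/2}$. This follows from the Cauchy--Schwarz inequality and the
$\ell^2$-valued bound for projections onto arbitrary axis-parallel boxes
\cite[Chapter IV, \S4]{Stein}. Interpolating, and using
$\sum|h_Q|^2\leqslant\Sigma_k^+\Sigma_{k'}^-$, we obtain
\[
\Bigl\|\sum_Q\Pi_Qh_Q\Bigr\|_r\lesssim
2^{L\theta/2}\|\Sigma_k^+\|_r^{1/2}\|\Sigma_{k'}^-\|_r^{1/2}.
\]
Sum over $k$, and use \eqref{sq} and \eqref{boxerr}. With $C$ independent of $L$,
\begin{equation}\label{bil}
\bigl\||F_{I_+}||F_{I_-}|\bigr\|_r\leqslant
C(L+1)2^{-L(1-3\theta)/4}K^2+C_L(1+K).
\end{equation}

\smallskip\noindent\textit{Step 4: conclusion.}
Pointwise,
\[
|F_{I_+}+F_{I_-}|^2\leqslant\max_\pm|F_{I_\pm}|^2+3|F_{I_+}||F_{I_-}| .
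\]
The first term has $L^r$ norm at most $2^{1/r}(0.6)K^2\leqslant0.85K^2$. Since
$\theta<1/3$, we can fix $L$ so that the coefficient of $K^2$ in \eqref{bil} is at
most $0.01$. Restore the discarded frequencies and take the supremum over all
solutions. We get
\[
K\leqslant C_L+\bigl(0.9K^2+C_L(1+K)\bigr)^{1/2},
\]
which bounds $K$ in terms of $p,\beta,d$.
\end{proof}

We next transfer this estimate to covariant Airy equations.

\begin{lemma}\label{lem:cov}
There is $\ep_0=\ep_0(d)>0$ with the following property. Let $I$ be a compact
interval. Let $D_t=\p_t+A_0$ and $D_x=\p_x+A_1$, where $A_0,A_1$ are smooth and
skew-Hermitian on $I\times\TT$. Suppose that $[D_t,D_x]=[D_x,X]+Y$ with $X$ smooth
and skew-Hermitian, and that $\kappa(t)=\|Y(t)\|_1$ satisfies
$\int_I\kappa\,dt\leqslant\ep_0$. Then there are a smooth unitary matrix $G$ and a
matrix $\mathcal E$ on $I\times\TT$ with
\[
|G_x|\leqslant|A_1|+C,\qquad|\mathcal E|\leqslant|X|+C\kappa,
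\]
for which the following holds. Let $D_tV-D_x^3V=F$ and $w=G^{-1}V$. Let
$\mu\geqslant8$, let $\Delta$ be $\Delta_\mu$ or $\tD_\mu$, and let $I'\subset I$
be an interval of length at most $1/\mu$. Then
\begin{equation}\label{covstr}
\|\Delta w\|_{L^5(I'\times\TT)}\leqslant C\mu^{-1/5}\inf_{t\in I'}\|\Delta w(t)\|_2
+C\mu^{-2/5}\|\Delta(G^{-1}F+\mathcal Ew)\|_{L^{5/4}(I'\times\TT)} .
\end{equation}
The constants depend only on $d$.
\end{lemma}

\begin{proof}
Put $D_t'=D_t+X$, so that $[D_t',D_x]=Y$. Let $G_0$ be a unitary solution of
$D_xG_0=0$ on $I\times\RR$ with $D_t'G_0=0$ at $x=0$. Then
$G_0(t,x+1)=G_0(t,x)\mathcal H(t)$, where $\mathcal H$ is unitary. The matrix
$E_0=G_0^{-1}D_t'G_0$ satisfies
\[
E_0(t,0)=0,\qquad\p_xE_0=-G_0^{-1}YG_0,\qquad E_0(t,1)=\mathcal H^{-1}\mathcal H'.
\]
Hence $|E_0|\leqslant\kappa$ for $0\leqslant x\leqslant1$, and
$|\mathcal H'|\leqslant\kappa$.

At the left endpoint of $I$, the spectrum of $\mathcal H$ misses an open arc of
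length $2\pi/d$. If $\ep_0$ is small, it misses the middle half of this arc
throughout $I$. A fixed branch of the logarithm then gives
$\mathcal H=e^{-i\Theta}$, where $\Theta(t)$ is Hermitian, $|\Theta|\leqslant C$
and $|\Theta'|\leqslant C\kappa$. The matrix $G=G_0e^{ix\Theta}$ is periodic in
$x$, and
\[
G^{-1}D_xG=\p_x+i\Theta,\qquad G^{-1}D_t'G=\p_t+\tilde A_0,\qquad
|\tilde A_0|\leqslant C\kappa .
\]
With $\mathcal E=G^{-1}XG-\tilde A_0$ we obtain
\[
w_t=(\p_x+i\Theta(t))^3w+G^{-1}F+\mathcal Ew .
\]

The propagator of $(\p_x+i\Theta)^3$ is unitary and commutes with $\Delta$.
Rescale time by $\mu$, and extend $\Theta$ by constants outside $I$. On each of the
two intervals $\mu/8<\pm\xi<8\mu$, the homogeneous equation becomes \eqref{ode}
with
\[
\phi=-\xi^3/\mu,\qquad B=-(3\xi^2\Theta+3\xi\Theta^2+\Theta^3)/\mu .
\]
Here $|\phi''|\geqslant3/4$ and $\beta\leqslant C$. By Proposition~\ref{prop:str},
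on these frequencies the propagator maps $L^2$ to $L^5(I'\times\TT)$ with norm at
most $C\mu^{-1/5}$. Duality, Duhamel's formula and the Christ--Kiselev lemma
\cite{CK}, which applies because $5/4<5$, give \eqref{covstr}.
\end{proof}

\section{Space-Time Estimate}\label{sec:st}
In this section $u$ is a smooth solution on $[0,T]\times\TT$, with
$0<T\leqslant1$ and $\|u_{0x}\|_2\leqslant M$. Constants depend only on $N,J,b$
and $M$. Put
\[
\lambda=1+\sup_{[0,T]}\|u(t)\|_{H^2},\qquad\omega_\mu=1+\frac\mu\lambda,\qquad
Z(t)^2=1+\sum_\mu\bigl(\omega_\mu\mu\|\Delta_\mu u(t)\|_5\bigr)^2 .
\]
By \eqref{LP} and the Sobolev embedding,
\begin{equation}\label{Z}
\|q\|_2\lesssim1,\qquad\|q\|_5\lesssim Z,\qquad\|q_x\|_5\lesssim\lambda Z,\qquad
\|q\|_\infty\lesssim\lambda .
\end{equation}
The point of the next estimate is that its constant does not depend on $\lambda$.

\begin{proposition}\label{prop:st}
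We have $\int_0^TZ^5\,dt\leqslant CT^{2/5}$.
\end{proposition}

For $\mu\geqslant8$, define the following functions of $t$:
\begin{align*}
\alpha_\mu&=\mu\|\Delta_\mu u\|_2,\\
\gamma_\mu&=\mu\sum_{\nu\geqslant\mu/4}
\bigl(\|\Delta_\nu u\|_5+\|\Delta_\nu P(u)\|_5+\|\Delta_\nu J(u)\|_5\bigr),\\
f_\mu&=Z^2\gamma_\mu+Z\|\tD_\mu W\|_2+\|\Delta_\mu\mathcal C\|_{5/4}.
\end{align*}
At each time they satisfy
\begin{equation}\label{sums}
\sum\omega_\mu^2\alpha_\mu^2\lesssim1,\qquad
\sum\omega_\mu^2\gamma_\mu^2\lesssim Z^2,\qquad
\sum\omega_\mu^2f_\mu^2\lesssim Z^6 .
\end{equation}
The first bound follows from the definition of $\lambda$. The second follows from
\eqref{moser} with $r=5$ and $\sigma=1,2$, together with Young's inequality for
sequences. The third follows from the second, from \eqref{LP}, and from
\[
\|W\|_2+\lambda^{-1}\|W_x\|_2\lesssim Z^2,\qquad
\|\mathcal C\|_{5/4}+\lambda^{-1}\|\p_x\mathcal C\|_{5/4}\lesssim Z^3,
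\]
which are consequences of \eqref{Z}.

Since $\|u-S_\mu u\|_\infty\lesssim\mu^{-1/2}$, there is
$\mu_*=\mu_*(M)\geqslant8$ such that $S_\mu u$ takes values in $\mathcal U$ for
$\mu\geqslant\mu_*$. For such $\mu$ put
\[
v=S_\mu u,\qquad z=\Delta_\mu u,\qquad\bar P=P(v),\qquad\bar J=J(v),\qquad
\zeta=\bar Pz,
\]
and let $D_t,D_x$ be given by \eqref{conn}. For smooth $\Phi$ and $j\geqslant1$,
Bernstein's inequality and the chain rule give
\begin{equation}\label{vb}
\|\p_x^j\Phi(v)\|_2\lesssim\mu^{j-1},\qquad
\|\p_x^j\Phi(v)\|_5\lesssim\mu^{j-1}Z,\qquad
\|\p_x^j\Phi(v)\|_\infty\lesssim\mu^j .
\end{equation}
Also $\|\p_x^jz\|_5\lesssim\mu^{j-1}\gamma_\mu$ for $j\geqslant0$. By
\eqref{ext2},
\begin{equation}\label{vt}
\|v_t-v_{xxx}\|_2\lesssim\mu\|W\|_2+\mu\|q\|_2+\mu^{1/2}\|\mathcal C\|_1
\lesssim\mu Z^2 .
\end{equation}

\begin{lemma}\label{lem:zeta}
For $\mu\geqslant\mu_*$,
\[
\|D_t\zeta-D_x^3\zeta\|_{5/4}\lesssim f_\mu,\qquad
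\|z-\zeta\|_5\lesssim\mu^{-3/2}\gamma_\mu .
\]
\end{lemma}

\begin{proof}
Let $\Delta=\mu^{-j}\p_x^j\Delta_\mu$ for some $j\geqslant-1$. This is convolution
on $\RR$ with $\mu k(\mu\,\cdot)$, where $k$ is a Schwartz function. Let $\Phi$ be
one of $P,P^\perp,J$, and put $\Phi_0=S_{\mu/8}\Phi(u)$. For any $V$,
\begin{equation}\label{para}
\Phi(v)\Delta V-\Delta(\Phi(u)V)
=(\Phi(v)-\Phi_0)\Delta\tD_\mu V+[\Phi_0,\Delta]\tD_\mu V
-\Delta\bigl((\Phi(u)-\Phi_0)V\bigr).
\end{equation}
We have
\[
\|\Phi(v)-\Phi_0\|_5\lesssim Z/\mu,\quad
\|\Phi_0-\Phi_0(\cdot-y)\|_5\lesssim|y|Z,\quad
\|\Phi(u)-\Phi_0\|_5\leqslant\gamma_\mu/\mu .
\]
So for $s\in\{2,5\}$ and $1/\rho=1/5+1/s$,
\begin{equation}\label{commest}
\|\Phi(v)\Delta V-\Delta(\Phi(u)V)\|_\rho\lesssim
\mu^{-1}\bigl(Z\|\tD_\mu V\|_s+\gamma_\mu\|V\|_s\bigr).
\end{equation}

Put $\zeta_j=\bar P\p_x^jz$ and $n_j=\bar P^\perp\p_x^jz$. We use
\eqref{commest} three times, noting that $P^\perp(u)q=0$, $P(u)W=0$ and
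$\|\tD_\mu q\|_5\lesssim\gamma_\mu$:
\begin{gather}
\|n_j\|_{5/2}\lesssim\mu^{j-2}Z\gamma_\mu,\label{nj}\\
\|\bar P\Delta_\mu W_x\|_{10/7}\lesssim f_\mu,\qquad
\|\Delta_\mu(J(u)q)_x-\bar Jz_{xx}\|_{5/2}\lesssim Z\gamma_\mu .\label{WJ}
\end{gather}
Write $\approx$ for equality up to a term of $L^{5/4}$ norm $O(f_\mu)$.

We have $D_t\zeta=\bar Pz_t+\bar P_tn_0$. By \eqref{vb}, \eqref{vt} and
\eqref{nj},
\[
\|\bar P_tn_0\|_{5/4}\lesssim\|v_{xxx}\|_5\|n_0\|_{5/2}+\|v_t-v_{xxx}\|_2\|z\|_5
\lesssim Z^2\gamma_\mu .
\]
Thus \eqref{ext2} and \eqref{WJ} give $D_t\zeta\approx\zeta_3+\bar J\zeta_2$.

Next let $D=\bar P\p_x$. Then $D\zeta_j=\zeta_{j+1}+\bar P_xn_j$. By \eqref{vb},
\eqref{nj} and the Leibniz rule,
$\|\p_x^ln_j\|_{5/2}\lesssim\mu^{j+l-2}Z\gamma_\mu$. Hence
\[
\|D^l(\bar P_xn_j)\|_{5/3}\lesssim\mu^{j+l-2}Z^2\gamma_\mu .
\]
It follows that $D^3\zeta\approx\zeta_3$ and $D^2\zeta\approx\zeta_2$. Finally,
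\[
|D_x^3\zeta-D^3\zeta-\bar JD^2\zeta|\lesssim
(1+|v_x|)|\zeta_x|+(1+|v_x|^2+|v_{xx}|)|\zeta| ,
\]
and the right side has $L^{5/2}$ norm $O(Z\gamma_\mu)$. So
$D_x^3\zeta\approx\zeta_3+\bar J\zeta_2$, which proves the first assertion.

For the second, use \eqref{para} with $\Phi=P^\perp$, $V=q$ and $j=-1$. Its left
side is then $\mu(z-\zeta)$. We have
$\|\Phi(v)-\Phi_0\|_\infty\lesssim\mu^{-1/2}$, and $\Phi_0$ is bounded in
$C^{1/2}$. So the first two terms on the right are $O(\mu^{-1/2}\gamma_\mu)$ in
$L^5$. By Bernstein's inequality, the last term is at most
$C\mu^{1/2}\|\Phi(u)-\Phi_0\|_5\|q\|_2\lesssim\mu^{-1/2}\gamma_\mu$.
\end{proof}

\begin{lemma}\label{lem:short}
There are constants $C_0,C_1\geqslant1$ with the following property. Put
\[
\Lambda=C_0Z^{15/4},\qquad
h_\mu=\max\bigl\{\mu\|\Delta_\mu u\|_5-C_1\mu^{-1/2}\gamma_\mu,\ 0\bigr\}.
\]
If $\mu\geqslant\mu_*$ and $I\subset[0,T]$ is a closed interval with
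$\int_I\Lambda\,dt\leqslant1/\mu$, then
\begin{equation}\label{short}
\|h_\mu\|_{L^5(I)}\lesssim\mu^{-1/5}\inf_I\alpha_\mu+\mu^{3/5}\|f_\mu\|_{L^{5/4}(I)} .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:curv}, \eqref{vb} and \eqref{vt}, we have
$\|X\|_{5/2}+\|Y\|_1\lesssim\mu Z^2$. Choose $C_0$ so that
$\|Y\|_1\leqslant\ep_0\mu\Lambda$. Then Lemma~\ref{lem:cov} applies to $V=\zeta$
with $I'=I$, and $\|\mathcal Ew\|_{5/4}\lesssim Z^2\gamma_\mu$. By
Lemma~\ref{lem:zeta}, $\mu\|\tD_\mu w\|_{L^5(I\times\TT)}$ is bounded by the right
side of \eqref{short}.

The matrix $G^{-1}\bar P$ is bounded in $H^1\subset C^{1/2}$, and $z=\tD_\mu z$.
Therefore
\[
\|\zeta\|_5\leqslant\|\tD_\mu w\|_5+\|[G^{-1}\bar P,\tD_\mu]z\|_5
\leqslant\|\tD_\mu w\|_5+C\mu^{-3/2}\gamma_\mu .
\]
With the second assertion of Lemma~\ref{lem:zeta}, this gives
$h_\mu\leqslant\mu\|\tD_\mu w\|_5$ for a suitable $C_1$.
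\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:st}]
Introduce the new time $\sigma(t)=\int_0^t\Lambda\,dt'$. Let
$\mu_0\geqslant\mu_*$ be dyadic, and let $\sigma_1$ be the least multiple of
$1/\mu_0$ with $\sigma_1\geqslant\sigma(T)$. For $\mu\geqslant\mu_0$, regard
\[
\tilde h_\mu=\omega_\mu\Lambda^{-1/5}h_\mu,\qquad
g_\mu=\omega_\mu^2\bigl(\alpha_\mu^2+\Lambda^{-8/5}f_\mu^2\bigr)
\]
as functions of $\sigma$. On $(\sigma(T),\sigma_1]$, extend $\tilde h_\mu$ by zero
and $g_\mu$ by its last value. Since $\Lambda^{8/5}\geqslant Z^6$, \eqref{sums}
gives $\sum_\mu g_\mu\lesssim1$ pointwise.

Let $\mathcal I\subset[0,\sigma_1]$ be a dyadic interval of length $1/\mu$, and
let $\av_{\mathcal I}$ denote the mean over $\mathcal I$. By \eqref{short} and
H\"older's inequality,
\[
(\av_{\mathcal I}\tilde h_\mu^5)^{2/5}\lesssim\av_{\mathcal I}g_\mu .
\]
Take $\psi\geqslant0$ with $\|\psi\|_{L^{5/3}(0,\sigma_1)}=1$, and let $\mathcal M$
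be the Hardy--Littlewood maximal operator. Then
\begin{align*}
\int_0^{\sigma_1}\psi\sum_{\mu\geqslant\mu_0}\tilde h_\mu^2\,d\sigma
&\lesssim\sum_{\mu\geqslant\mu_0}\ \sum_{|\mathcal I|=1/\mu}
(\av_{\mathcal I}\psi^{5/3})^{3/5}\int_{\mathcal I}g_\mu\,d\sigma\\
&\lesssim\int_0^{\sigma_1}\bigl(\mathcal M(\psi^{5/3})\bigr)^{3/5}d\sigma
\lesssim\sigma_1^{2/5}.
\end{align*}
The last step uses the weak $(1,1)$ bound for $\mathcal M$. By duality, and
returning to the variable $t$,
\begin{equation}\label{high}
\int_0^T\Bigl(\sum_{\mu\geqslant\mu_0}\omega_\mu^2h_\mu^2\Bigr)^{5/2}dt
\lesssim\sigma_1\lesssim\mu_0^{-1}+\int_0^TZ^{15/4}\,dt .
\end{equation}

For $\mu<\mu_0$ we use Bernstein's inequality. Together with \eqref{sums} it gives
\[
Z\lesssim\mu_0^{3/10}+\Bigl(\sum_{\mu\geqslant\mu_0}\omega_\mu^2h_\mu^2\Bigr)^{1/2}
+\mu_0^{-1/2}Z .
\]
After enlarging $\mu_*$, the last term can be absorbed. Then \eqref{high} yields
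\[
\int_0^TZ^5\,dt\lesssim\mu_0^{3/2}T+\mu_0^{-1}+\int_0^TZ^{15/4}\,dt .
\]
The left side is finite because $u$ is smooth. Since $15/4<5$, Young's inequality
absorbs the last term at the cost of $CT$. It remains to choose $\mu_0$ comparable
to $\max\{\mu_*,T^{-2/5}\}$.
\end{proof}

\section{Energy Estimates}\label{sec:en}
Throughout this section, $u$ is a smooth solution on $[0,T]\times\TT$, and $T>0$
is arbitrary. The functional in the next lemma is that of \cite{O2}, with a
different coefficient in the last term.

\begin{lemma}\label{lem:E}
The functional
\[
E(u)=\int_\TT\Bigl(\frac12|q_1|^2-\frac b4|q|^4+\frac13\la Jq,q_1\ra\Bigr)dx
\]
satisfies
\begin{equation}\label{dE}
\Bigl|\frac{dE}{dt}\Bigr|\lesssim
\int_\TT\bigl\{(1+|q|)^3|q_1|^2+(1+|q|)^6\bigr\}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to the right side of \eqref{dE}, and put
$\mathcal T(X;Y,Y')=\la(\nabla_XJ)Y,Y'\ra$. We have
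$\int(1+|q|)^4|q_1|\equiv0$. After one integration by parts, the integral of any
smooth tensor evaluated on $(q,q,q,q_2)$ is also $\equiv0$.

By \eqref{comm} and the identity $q_2+b|q|^2q=u_t-Jq_1$,
\[
\frac d{dt}\int\Bigl(\frac12|q_1|^2-\frac b4|q|^4\Bigr)
=\int\la\nabla_xu_t,Jq_1\ra+\int\la R(u_t,q)q,q_1\ra .
\]
The symmetries of $R$ give
\[
\int\la R(u_t,q)q,q_1\ra\equiv\int\la R(q_2,q)q,q_1\ra
=-\frac12\int\la(\nabla_qR)(q_1,q)q,q_1\ra\equiv0 .
\]
Since $J$ is skew-symmetric,
\[
\int\la\nabla_xu_t,Jq_1\ra\equiv\int\la q_3,Jq_1\ra=-\int\mathcal T(q;q_1,q_2).
\]
Similarly,
\begin{align*}
\frac d{dt}\int\la Jq,q_1\ra
&=\int\bigl\{\mathcal T(u_t;q,q_1)-2\la\nabla_xu_t,Jq_1\ra
+\la\nabla_x(J'q),u_t\ra+\la R(u_t,q)q,Jq\ra\bigr\}\\
&\equiv\int\bigl\{\mathcal T(q_2;q,q_1)+\mathcal T(q_1;q,q_2)
+3\mathcal T(q;q_1,q_2)\bigr\}.
\end{align*}
Because $\mathcal T(q_1;q_1,q_1)=0$, the first two terms in the last integrand add
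up to $\p_x[\mathcal T(q_1;q,q_1)]+O(|q|^2|q_1|^2)$. The terms
$\mathcal T(q;q_1,q_2)$ cancel in $dE/dt$.
\end{proof}

\begin{proposition}\label{prop:H2}
If $\|u_{0x}\|_2\leqslant M$, then
$\|u(t)\|_{H^2}\leqslant Ce^{Ct}(1+\|u_0\|_{H^2})$ on $[0,T]$, where $C$ depends
only on $N,J,b,M$.
\end{proposition}

\begin{proof}
We have $\|q\|_\infty^2\lesssim1+\|q_1\|_2$, and so
$\|q\|_4^4\lesssim1+\|q_1\|_2$. Hence, for some $C=C(M)$, the quantity $C+E(u)$ is
comparable to $1+\|u\|_{H^2}^2$.

Suppose first that $T\leqslant1$. By \eqref{Z} and $|q_1|\leqslant|q_x|$, the
right side of \eqref{dE} is at most $C\lambda^2Z^5$. Proposition~\ref{prop:st}
gives
\[
\lambda^2\leqslant C\bigl(1+\|u_0\|_{H^2}^2\bigr)+CT^{2/5}\lambda^2 .
\]
Thus $\lambda\leqslant C(1+\|u_0\|_{H^2})$ if $T\leqslant T_0(M)$. Since
$\|q\|_2$ is conserved, we can iterate with the same $T_0$.
\end{proof}

Higher derivatives and differences of solutions are both controlled by the
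following linear estimate. Put
$\mathcal L=\nabla_t-\nabla_x^3-\nabla_xJ\nabla_x$.

\begin{lemma}\label{lem:lin}
Suppose $\|u\|_{L^\infty H^2}\leqslant A$. Let $\mathcal S=P\mathcal SP$ be a
symmetric matrix along $u$ with $\|\mathcal S\|_{L^\infty H^1}\leqslant A$. Let
$V\in L^\infty(0,T;H^2)$ be a tangent field along $u$ such that, for some constant
$\alpha\geqslant0$,
\[
\mathcal LV=\mathcal S\nabla_xV+F,\qquad
\|F(t)\|_{5/4}\leqslant A\|V(t)\|_5+\alpha .
\]
Then $\sup_{[0,T]}\|V\|_2\leqslant C(A,T)(\|V(0)\|_2+\alpha)$.
\end{lemma}

\begin{proof}
By iteration we may assume that $T$ is small in terms of $A$. Since
$V_t\in L^\infty H^{-1}$, we may pair the equation with $V$. This gives
\begin{equation}\label{linen}
\frac d{dt}\|V\|_2^2=-\int\la(\nabla_x\mathcal S)V,V\ra+2\int\la F,V\ra
\lesssim\|V\|_5^2+\alpha^2 .
\end{equation}

Take $v=u$ in \eqref{conn}. By \eqref{ext1}, $\|u_t-u_{xxx}\|_2\lesssim1$. So
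$\|X\|_2+\|Y\|_1\lesssim1$, and Lemma~\ref{lem:cov} applies on $I=[0,T]$. Also
\[
D_x^3V=\nabla_x^3V+\nabla_x(J\nabla_xV)+\tfrac13J^2\nabla_xV
+O\bigl((1+|u_{xx}|)|V|\bigr).
\]
With $w=G^{-1}V$, the forcing term in \eqref{covstr} therefore has the form
$\p_xF_1+F_2$, where
\[
F_1=G^{-1}(\mathcal S-\tfrac13J^2)V,\qquad\|F_1\|_2\lesssim\|V\|_2,\qquad
\|F_2\|_{5/4}\lesssim\|V\|_5+\alpha .
\]

For $\mu\geqslant1/T$, divide $[0,T]$ into equal intervals $I'$ of length between
$1/(2\mu)$ and $1/\mu$. By \eqref{covstr} and H\"older's inequality in time,
\[
\|\Delta_\mu w\|_{L^2(I';L^5)}\lesssim\|\Delta_\mu w\|_{L^2(I';L^2)}
+\|\Delta_\mu F_1\|_{L^2(I';L^2)}+\mu^{-1}\|F_2\|_{L^2(I';L^{5/4})} .
\]
Square this, and sum over $I'$ and $\mu$ using \eqref{LP}. Use Bernstein's
inequality for $\mu<1/T$. The result is
\[
\int_0^T\|V\|_5^2\,dt\lesssim T^{2/5}\sup_{[0,T]}\|V\|_2^2
+T^2\int_0^T\bigl(\|V\|_5^2+\alpha^2\bigr)dt .
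\]
For small $T$, this and \eqref{linen} prove the lemma.
\end{proof}

\begin{lemma}\label{lem:high}
Let $m\geqslant2$ be an integer, and suppose $\|u\|_{L^\infty H^m}\leqslant A$.
Then
\[
\sup_{[0,T]}\|u\|_{H^{m+1}}\leqslant C(m,A,T)\bigl(1+\|u_0\|_{H^{m+1}}\bigr).
\]
\end{lemma}

\begin{proof}
Call a \emph{remainder} any finite sum of smooth tensors on $N$ evaluated on
$q_{j_1},\dots,q_{j_l}$, where $\max j_i\leqslant m$ and
$\sum j_i\leqslant m+1$. The fields $q_j$ with $j\leqslant m-2$ are bounded. Also
$\|q_{m-1}\|_2\lesssim1$ and $\|q_{m-1}\|_\infty^2\lesssim1+\|q_m\|_2$. A term
containing $q_m$ has at most one other unbounded factor, namely $q_{m-1}$. Any
other term has at most three factors $q_{m-1}$. So every remainder has $L^{5/4}$
norm $O(1+\|q_m\|_5)$.

Define the symmetric operator $\mathcal S$ by
\[
\mathcal SX=R(X,q)q+b|q|^2X+2b\la X,q\ra q .
\]
It is bounded in $H^1$. By \eqref{comm} and the Leibniz rule, up to remainders,
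\begin{gather*}
\nabla_tq_m=q_{m+3}+Jq_{m+2}+(m+1)J'q_{m+1}+\mathcal Sq_{m+1},\\
\nabla_t(Jq_{m-1})=Jq_{m+2}+J^2q_{m+1}.
\end{gather*}
Hence, again up to remainders,
\[
\mathcal Lq_m=(mJ'+\mathcal S)q_{m+1},\qquad\mathcal L(Jq_{m-1})=-3J'q_{m+1}.
\]
Thus $V=q_m+\frac m3Jq_{m-1}$ satisfies $\mathcal LV=\mathcal S\nabla_xV+F$, where
$F$ is a remainder.

We have $\|q_m\|_5\lesssim1+\|V\|_5$. Moreover, $\p_x^{m+1}u-V$ is bounded in
$L^2$ in terms of $A$. The assertion follows from Lemma~\ref{lem:lin}.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $\tilde u\in L^\infty(0,T;H^2(\TT;N))$ be a second solution, not necessarily
smooth. Suppose that $u$ and $\tilde u$ have norm at most $A$ in $L^\infty H^2$.
Then
\[
\sup_{[0,T]}\|\tilde u-u\|_2\leqslant C(A,T)\|\tilde u(0)-u(0)\|_2 .
\]
\end{lemma}

\begin{proof}
Put $z=\tilde u-u$. We have $\|z\|_\infty\lesssim\|z\|_2^{1/2}$, and the assertion
is trivial unless $\|z(0)\|_2$ is small. By a continuity argument, it suffices to
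prove it under the assumption that $\|z\|_\infty$ stays below a small constant
depending on $N$.

Call a term \emph{negligible} if its $L^{5/4}$ norm is $O(\|z\|_5)$ at almost
every time, and write $\simeq$ for equality up to such terms. The quantity
\begin{equation}\label{negl}
(1+|u_{xx}|+|\tilde u_{xx}|)|z|+|z_x|^2
\end{equation}
is negligible. For its last term we use the Gagliardo--Nirenberg inequality
$\|z_x\|_{20/7}^2\lesssim\|z\|_5\|z_{xx}\|_2$. Below, $P$, $J$ and $\II$ are
evaluated at $u$.

Write $z=V+n$ with $V=Pz$. The function $P^\perp(y)(\tilde y-y)$ vanishes to
second order on the diagonal of $N\times N$. So $n$ is a quadratic form in $z$
whose coefficients are smooth in $(u,\tilde u)$. It follows that
$|n|\lesssim|z|^2$ and $|n_x|\lesssim|z|$, and that $|n_{xx}|$ is bounded by a
multiple of \eqref{negl}. In particular $z_x=\nabla_xV+O(|z|)$.

By \eqref{ext1}, $|P_t-P_{xxx}|+|J_t-J_{xxx}|\lesssim1+|u_{xx}|$. Differentiating
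$Pn=0$ therefore gives
\[
P(n_t-n_{xxx})=-(P_t-P_{xxx})n+3P_{xx}n_x+3P_xn_{xx}\simeq0 .
\]
Subtract the two equations \eqref{ext1} and apply $P$. Since $P\,\II=0$,
\[
P(z_t-z_{xxx})\simeq Jz_{xx}+P\,\p_qH(u,q)z_x .
\]
Together with \eqref{tang}, these relations give
\begin{equation}\label{LV}
\mathcal LV\simeq(\mathcal S-J')\nabla_xV,\qquad
\mathcal S=P\bigl(\p_qH(u,q)-3P_x^2\bigr)P .
\end{equation}
The matrix $\mathcal S$ is bounded in $H^1$, and it is symmetric by
Lemma~\ref{lem:ext}.

To remove $J'$, let $\Psi=(\ell+\p_x)^{-1}z$, where $\ell$ is a large constant
depending on $N$ and $J$. Then $\|\Psi\|_r\leqslant\ell^{-1}\|z\|_r$ for every
$r$. Also $\Psi_x=z-\ell\Psi$, and so $\Psi_{xx}\simeq\nabla_xV$. By \eqref{ext2},
\[
z_t-z_{xxx}=\p_xF_1+F_2,\qquad F_1\simeq-3\,\II(q,z_x)+Jz_x,\qquad
F_2\simeq\p_q\mathcal C(u,q)z_x .
\]
The coefficients of $z_x$ here are bounded in $H^1$. So each $F_j$ is the sum of a
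negligible term and the derivative of a negligible term, and
$(\ell+\p_x)^{-1}F_j\simeq0$. Hence $\Psi_t-\Psi_{xxx}\simeq F_1$.

The tangent field $U=J\Psi$ satisfies $\nabla_xU\simeq0$ and
$\nabla_x^2U\simeq J\nabla_xV$. Since $J\,\II=0$ and $PJ_xP=J'$, we also have
\[
P(U_t-U_{xxx})\simeq JF_1-3PJ_x\Psi_{xx}\simeq(J^2-3J')\nabla_xV .
\]
By \eqref{tang}, $\mathcal LU\simeq-3J'\nabla_xV$. Combining this with \eqref{LV},
we see that $\hat V=V-\frac13U$ satisfies
$\mathcal L\hat V\simeq\mathcal S\nabla_x\hat V$.

If $\ell$ is large and $\|z\|_\infty$ is small, then
$\|\hat V-z\|_r\leqslant\frac12\|z\|_r$ for $r=2,5$. We conclude by
Lemma~\ref{lem:lin} with $\alpha=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We use the following local result \cite[Theorem 1]{CO}. Let $N$ be compact almost
Hermitian and $a\neq0$. For every integer $k\geqslant4$ and every
$u_0\in H^{k+1}(\TT;N)$, there is a unique solution in
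$C([-T,T];H^{k+1}(\TT;N))$, where $T>0$ depends only on $\|u_0\|_{H^5}$.

\begin{proof}[Proof of existence]
Smooth data thus give smooth local solutions. By Proposition~\ref{prop:H2} and
Lemma~\ref{lem:high}, every Sobolev norm of such a solution stays bounded on
bounded time intervals. So these solutions are global.

For general data we use the Bona--Smith argument with frequency envelopes, as in
\cite{Tao}. Let $u_0\in H^s(\TT;N)$ and $k=\lfloor s\rfloor+1$. The sequence
\[
c_\mu=\mu^{s-k}+\sum_{\nu\leqslant2\mu}(\nu/\mu)^{k-s}\nu^s\|\Delta_\nu u_0\|_2
\]
belongs to $\ell^2$, and as an element of $\ell^2$ it depends continuously on
$u_0\in H^s$. For large $\mu$, let $u^\mu$ be the global smooth solution with data
$u_0^\mu=\pi(S_\mu u_0)$. These data are bounded in $H^s$ and tend to $u_0$ in
$H^2$. By \eqref{moser},
\[
\|u_0^\mu\|_{H^k}\lesssim\mu^{k-s}c_\mu,\qquad\text{and also}\qquad
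\|u_0^{2\mu}-u_0^\mu\|_2\lesssim\mu^{-s}c_\mu .
\]

Fix $T>0$. By Proposition~\ref{prop:H2} and Lemma~\ref{lem:high}, the solutions
$u^\mu$ are bounded in $C([-T,T];H^{k-1})$. By Lemmas~\ref{lem:high} and
\ref{lem:diff}, for $|t|\leqslant T$,
\[
\|u^\mu\|_{H^k}\lesssim\mu^{k-s}c_\mu,\qquad
\|u^{2\mu}-u^\mu\|_2\lesssim\mu^{-s}c_\mu .
\]
Consequently
\[
\nu^s\|\Delta_\nu(u^{2\mu}-u^\mu)\|_2\lesssim
\min\bigl\{(\nu/\mu)^s,(\mu/\nu)^{k-s}\bigr\}(c_\mu+c_{2\mu}).
\]
By Young's inequality for sequences, $u^\mu$ converges in $C([-T,T];H^s)$ to a
limit $u$, and
\begin{equation}\label{tail}
\sup_{|t|\leqslant T}\|u-u^\mu\|_{H^s}^2\lesssim\sum_{\nu\geqslant\mu}c_\nu^2 .
\end{equation}
The constant depends only on $T$ and on a bound for $\|u_0\|_{H^s}$.

Since $s\geqslant2$, the limit solves \eqref{ext1} with data $u_0$. The bounds
\eqref{bounds} hold for $u^\mu$ by Propositions~\ref{prop:H2} and \ref{prop:st},
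with $M+1$ in place of $M$. They pass to the limit.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $\tilde u\in L^\infty(I;H^2(\TT;N))$ be a solution with data $u_0$. By
Lemma~\ref{lem:diff},
\[
\sup_I\|\tilde u-u^\mu\|_2\lesssim\|u_0-u_0^\mu\|_2\to0 .
\]
Hence $\tilde u=u$ on $I$.
\end{proof}

\begin{proof}[Proof of continuous dependence]
Let $u_{0,n}\to u_0$ in $H^s$, and let $u_n$ and $u_n^\mu$ be the corresponding
solutions. The right side of \eqref{tail} tends to zero as $\mu\to\infty$,
uniformly in $n$. For fixed $\mu$, the sequence $u_n^\mu$ is bounded in
$C([-T,T];H^k)$, and it tends to $u^\mu$ in $C([-T,T];L^2)$ by
Lemma~\ref{lem:diff}. By interpolation it converges in $C([-T,T];H^s)$. Therefore
$u_n\to u$ in $C([-T,T];H^s)$.
\end{proof}

\section{Blow-up on a Complete Target}\label{sec:blow}
\begin{proof}[Proof of Theorem~\ref{thm:blow}]
Let $N=\CC\times(\CC/\ZZ)$, with coordinates $z_j=\xi_j+i\eta_j$ and
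$\xi_2\in\RR/\ZZ$. Take $\Xi\in C_0^\infty(\RR^2)$ equal to
$\frac12\eta_1\eta_2^2$ near the origin. For small $\ep>0$ put
\[
k=2(1+\xi_1^2),\qquad\rho=\ep/k,\qquad
\Phi=\tfrac12(\eta_1^2+\eta_2^2)+\ep\rho^2\,\Xi(\eta/\rho).
\]
The functions $\rho'$ and $\rho\rho''$ are bounded. So all second derivatives of
the last term of $\Phi$ are $O(\ep)$, uniformly on $N$. Hence
\[
g=\operatorname{Re}\sum_{j,l}4\Phi_{z_j\bar z_l}\,dz_j\,d\bar z_l
\]
is a K\"ahler metric that is uniformly equivalent to the flat one. In particular,
it is complete.

Near each point of $\{\eta=0\}$ we have
$\Phi=\frac12|\eta|^2+\frac12k\eta_1\eta_2^2$, and
\[
g=\sum_{j,l}\Phi_{\eta_j\eta_l}(d\xi_j\,d\xi_l+d\eta_j\,d\eta_l)+O(|\eta|^2).
\]
On $\{\eta=0\}$ the coordinate frame is therefore orthonormal, and
\[
\nabla_{\p_{\xi_2}}\p_{\xi_2}=-\tfrac k2\p_{\eta_1},\qquad
\nabla_{\p_{\xi_2}}\p_{\eta_1}=\tfrac k2\p_{\xi_2},\qquad
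J\p_{\eta_1}=-\p_{\xi_1}.
\]

Consider $u(t,x)=(\alpha(t),\,x+\beta(t))$ with $\alpha$ and $\beta$ real. Then
\[
u_x=\p_{\xi_2},\qquad J\nabla_xu_x=\tfrac k2\p_{\xi_1},\qquad
\nabla_x^2u_x=-\tfrac{k^2}4\p_{\xi_2}.
\]
So \eqref{pde} reduces to
\[
\alpha'=1+\alpha^2,\qquad\beta'=b-a(1+\alpha^2)^2 .
\]
For $u_0(x)=(0,x)$ we get $\alpha=\tan t$ and
$\|\nabla_xu_x(t)\|_{L^2}=1+\tan^2t$. By the uniqueness part of
\cite[Theorem 1.1]{O1}, this is the only solution with data $u_0$ that is
continuous in time with values in $H^3$.
\end{proof}

\end{document}
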